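# Collinear dispersion relations for virtual Compton scattering off the proton: sum rules for all six generalized polarizabilities

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive a dispersive representation of all twelve amplitudes of virtual Compton scattering (VCS) off the proton which contains no undetermined subtraction constant. The fixed-$t$ relations are subtracted on the boundary of the physical region. The subtraction functions follow from dispersion relations along this boundary, where the forward and backward amplitudes are a single analytic function. We obtain sum rules for all six generalized polarizabilities at every spacelike virtuality. Besides the usual analyticity, they require that the amplitudes grow with a power below $s^2$ at fixed $t$ and below $s^{3/2}$ in the backward direction. The exponent $3/2$ is optimal. The sum rule for the magnetic polarizability $\beta(Q^2)$ takes a closed form, and we verify analytically that it reproduces the one-loop chiral result for all $Q^2/m_\pi^2$.

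## I. Introduction

Virtual Compton scattering, $\gamma^*p\to\gamma p$, measures how the polarization induced in the proton is distributed in space. For a soft final photon this response is described by six generalized polarizabilities (GPs), which depend on the virtuality $Q^2$ [1,2]. The two scalar GPs, $\alpha(Q^2)$ and $\beta(Q^2)$, have been extracted at MAMI, MIT-Bates and JLab [3,4].

These extractions rely largely on the fixed-$t$ dispersion relations (DRs) of Pasquini, Gorchtein, Drechsel, Metz and Vanderhaeghen [5]. In that work Regge behavior gives unsubtracted DRs for ten of the twelve amplitudes, and hence for four combinations of GPs. The other two amplitudes need asymptotic terms. These are modeled by a $\pi^0$ pole and by an effective $\sigma$ pole of fitted strength.

Danilkin, Pasquini, Ronchi and Vanderhaeghen [6] recently replaced this model by DRs subtracted at $s=u$. In their formalism the scalar GPs are subtraction constants, to be fitted at each $Q^2$. The left-hand cut of the subtraction functions lies outside the physical region and is approximated by $\Delta(1232)$ exchange. An earlier sum rule for the magnetic polarizability with two equally virtual photons [7] also involves this unphysical region, and its convergence was left open.

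More is known for real photons. The Baldin sum rule gives $\alpha+\beta$ [8]. Backward DRs give the sum rule of Bernabéu, Ericson, Ferro Fontan and Tarrach (BEFT) for $\alpha-\beta$ [9,10], and that of L'vov and Nathan for the backward spin polarizability [11]. Cao, Dai and Guo [12] have recently evaluated the BEFT sum rule with a precision comparable to that of Compton experiments. To our knowledge, the backward sum rules have had no counterpart at $Q^2>0$.

The aim of this paper is to supply this counterpart and to use it to fix all subtraction functions of VCS. The general idea of dispersing along curves on or inside the boundary of the physical region is taken from Hite, Jacob and Steiner [13]. The ordering of intermediate states by parity is taken from Refs. [9,11]. What is particular to VCS is that the boundary is a single cubic curve whose double point is the point where the GPs are defined.

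In Sec. II, we describe this curve and four amplitudes defined on it.

In Sec. III, we state the assumptions and derive the DRs along the curve.

In Sec. IV, we show that they determine all six GPs and all twelve amplitudes.

In Secs. V and VI, we work out the $s$- and $t$-channel integrals.

In Sec. VII, we test the sum rules in solvable cases, and in Sec. VIII we conclude. The algebra is collected in three appendices.

## II. Kinematics and collinear amplitudes for VCS

We consider $\gamma^*(q)+p(p)\to\gamma(q')+p(p')$ at fixed $Q^2=-q^2>0$, in the conventions of Ref. [5]:

$$
T=-e^2\,\varepsilon_\mu\varepsilon'^*_\nu\,\bar u(p')\mathcal M^{\mu\nu}u(p),\qquad
\mathcal M^{\mu\nu}=\sum_{i=1}^{12}f_i\,\rho_i^{\mu\nu}. \tag{1}
$$

The tensors $\rho_i$ are those of Appendix A of Ref. [5]. Let $M$ be the proton mass and $\nu=(s-u)/4M$. We set $F_i=f_i/\nu$ for $i=3,4,8,10$ and $F_i=f_i$ otherwise. The $F_i$ are even in $\nu$, and their non-Born parts $F_i^{NB}=F_i-F_i^B$ have no kinematical singularities or constraints [2,5].

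With $P=(p+p')/2$ we use

$$
a=q\cdot q'=-\tfrac12(t+Q^2),\qquad w=P\cdot q=P\cdot q'=M\nu,\qquad P^2=M^2-\tfrac t4 . \tag{2}
$$

The part of $P$ orthogonal to $q$ and $q'$ has squared length $p_\perp^2=-w^2t/a^2-P^2$. The scattering is therefore collinear on the curve

$$
\nu^2=\nu_c^2(t)\equiv-\frac{P^2a^2}{M^2t}=\frac{(t-4M^2)(t+Q^2)^2}{16M^2t}. \tag{3}
$$

Its double point $\nu=0$, $t=-Q^2$ is the GP point. Since $\nu_c^2$ is rational, each $F_i$ restricted to the curve is a function of $t$ alone.

To locate the cuts of this function, let $x=p\cdot q'/p'\cdot q'=(2w-a)/(2w+a)$. Equation (3) and $s-M^2=2w+a=2a/(1-x)$ give

$$
t=-M^2\frac{(1-x)^2}{x},\qquad s(x)=\frac{M^2}{x}-\frac{Q^2}{1-x},\qquad u(x)=s(1/x). \tag{4}
$$

For real $s=W^2>M^2$, the quadratic equation for $x$ has two real roots $0<x_-<1<x_+$:

$$
\frac1{\sqrt{x_\pm}}=\frac{Q_+\mp Q_-}{2M},\qquad Q_\pm=\sqrt{(W\pm M)^2+Q^2}. \tag{5}
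$$

They describe forward ($+$) and backward ($-$) scattering. We call the corresponding momentum transfers $t_\pm(s)$.

From $ds/dx=-Q_+Q_-/(x|1-x|)$ and $dt/dx=M^2(1-x^2)/x^2$ we obtain

$$
\frac{t_\pm'(s)}{t_\pm+Q^2}=\frac{2E_B\sqrt{-t_\pm}}{(s-M^2)Q_+Q_-},\qquad E_B\equiv\sqrt{P^2}=\frac{M(1+x)}{2\sqrt x}. \tag{6}
$$

As $s$ runs from $M^2$ to infinity, $t_+$ thus rises from $-Q^2$ to $0$, and $t_-$ falls from $-Q^2$ to $-\infty$.

On the curve we define

$$
C_1=F_1+\frac aMF_{10}-\frac{4P^2a}{t}\Big(F_2+\frac{Q^2}{2M}F_3\Big), \tag{7}
$$

$$
tC_2=-Q^2F_5+8aF_{11}-\frac{8P^2a^2}{Mt}F_4+\frac{P^2a}{M^2}(4F_{10}+Q^2F_8)+\frac{t}{2M}(4aF_6-Q^2F_{12}), \tag{8}
$$

$$
\begin{aligned}
C_3={}&F_5+F_7+4F_{11}+2M\Big(1-\frac{Q^2}{t}\Big)F_{12}\\
&+\frac at\Big[4M(2F_6-F_9)+2aF_8-4F_{10}-\frac{8P^2}{M}F_4\Big],
\end{aligned} \tag{9}
$$

$$
\begin{aligned}
C_4={}&-F_7-4F_{11}-2M(2F_6+F_9)\\
&+\frac{2P^2}{Mt}\Big[a\Big(2F_4-4F_6+\frac{4F_{10}+Q^2F_8}{2M}\Big)+Q^2F_{12}\Big].
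\end{aligned} \tag{10}
$$

To state their meaning, we work in the c.m. frame and quantize all spins along $\hat z\parallel\vec q$. Three independent amplitudes survive in collinear scattering:

- $T_{1/2}$ and $T_{3/2}$ have $\vec\varepsilon=\vec\varepsilon\,'=-(1,i,0)/\sqrt2$ and nucleon spin $-\frac12$ and $+\frac12$, respectively.
- $T_L$ has the same $\vec\varepsilon\,'$, the longitudinal vector $\varepsilon=(|\vec q\,|,0,0,q_0)/Q$, and the nucleon transition $+\frac12\to-\frac12$.

Appendix A shows that, both at $0^\circ$ and at $180^\circ$,

$$
\begin{aligned}
T_{1/2}+T_{3/2}&=-4e^2E_B\,a\,C_1,\\
T_{1/2}-T_{3/2}&=2e^2M|a|\sqrt{-t}\;C_2,\\
T_L&=-\sqrt2\,e^2Q\,E_B\,a\,C_3 .
\end{aligned} \tag{11}
$$

The function $C_4$ describes a nucleon helicity-flip amplitude which vanishes linearly in $p_\perp$. Its slope at $p_\perp=0$ has modulus $e^2|a|\sqrt{-t}\,|C_4|$.

## III. Dispersion relations along the boundary of the physical region

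We work to order $e^2$ and make three assumptions, for some $0<\epsilon<1$. As usual, the bounds are meant for all complex directions.

**(A) Analyticity.** The $F_i^{NB}$ are real analytic, apart from the $\pi^0$ pole, the cut $t\ge4m_\pi^2$, and the cuts $s,u\ge s_0=(M+m_\pi)^2$.

**(F) Growth at fixed $t$.** For $|\nu|\to\infty$, at fixed $t<0$ and uniformly in a complex neighborhood of $t=0$,

$$
F_{1,5,7,11}=O(|\nu|^{2-\epsilon}),\qquad F_{2,3,4,6,8,9,10,12}=O(|\nu|^{-\epsilon}). \tag{12}
$$

**(B) Backward growth.** For $|t|\to\infty$ on the curve, $C_k=O(|t|^{-\epsilon})$ for $k=1,\dots,4$.

Assumption (A) is the standard Mandelstam analyticity, which also underlies Refs. [6,9–12].

By the Regge analysis in Sec. III of Ref. [5], (F) holds whenever the Pomeron and meson exchanges satisfy $\alpha_P,\alpha_M<2$. It is weaker than what Refs. [5,6] require, since it allows fixed poles at $J=1$ as well as at $J=0$.

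Assumption (B) is the additional input. In the backward direction $-t\simeq2a\simeq4E_B^2\simeq s$, so each of the four amplitudes of Sec. II scales as $s^{3/2}C_k$. Hence (B) says that they are $O(s^{3/2-\epsilon})$. Baryon Regge exchange gives a power close to zero [12], and even a Froissart-type growth $s\ln^2s$ is allowed. The real-photon sum rules [9,11] rest on the same condition.

The Born terms on the curve are (Appendix B)

$$
\begin{aligned}
C_1^B&=\frac{F_D}{Ma},& C_2^B&=\frac{(1+\kappa)G_M}{M^2a}+\frac{\kappa F_P}{M^2t},\\
C_3^B&=-\frac{F_P}{M^2a},& C_4^B&=\frac{\kappa G_M+F_P}{2M^2a}-\frac{t\,G_M}{2M^2a^2}.
\end{aligned} \tag{13}
$$

Here $F_D(Q^2)$ and $F_P(Q^2)$ are the Dirac and Pauli form factors, $G_M=F_D+F_P$, and $\kappa=F_P(0)$. The Born terms obey (B) by Eq. (13) and (F) by Eq. (B1). Both bounds therefore hold for the non-Born parts.

We now determine the singularities of $C_k^{NB}(t)$. By Eqs. (4) and (5), the $s$-channel cut maps onto

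$$
(-\infty,\,t_-(s_0)]\ \cup\ [t_+(s_0),\,0), \tag{14}
$$

and onto no complex value of $t$. The $u$-channel cut gives the same intervals, because $t(1/x)=t(x)$. The GP point lies in the gap between them. The remaining singularities are those of the $t$ channel, at positive $t$, and the point $t=0$.

Near $t=0$ we have $|\nu_c|\propto|t|^{-1/2}$. Inserting Eq. (12) term by term into Eqs. (7)–(10) gives

$$
C_1,\ C_3,\ C_4,\ tC_2=O(|t|^{-1+\epsilon/2})\qquad(t\to0). \tag{15}
$$

The explicit factors $1/t$ therefore produce no pole in these four functions.

Let $g(t)$ be any function with these singularities which is $O(|t|^{-\epsilon})$ at infinity and $O(|t|^{-1+\epsilon/2})$ at zero. In Cauchy's formula both the large circle and a small circle around $t=0$ drop out. The result is $g=\mathcal D[g]$, with

$$
\mathcal D[g](t)=\frac1\pi\sum_\pm\int_{s_0}^\infty ds\;\frac{t_\pm'(s)\,{\rm Im}_s\,g(t_\pm(s))}{t_\pm(s)-t}
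+\frac1\pi\int_{t'>0}dt'\,\frac{{\rm Im}_t\,g(t')}{t'-t}. \tag{16}
$$

The last integral includes the $\pi^0$ pole as a $\delta$ function. On the forward cut, $t+i0$ corresponds to $s+i0$. On the backward cut it corresponds to $s-i0$, but the direction of integration is reversed as well. The two terms thus have the same form.

This argument applies directly to three of the four functions:

$$
C_k^{NB}(t)=\mathcal D[C_k](t),\qquad k=1,3,4. \tag{17}
$$

We denote non-Born values at the GP point by a bar. The function $(tC_2^{NB}+Q^2\bar C_2)/(t+Q^2)$ is regular at $t=-Q^2$ and meets both bounds. Hence

$$
tC_2^{NB}(t)=-Q^2\bar C_2+(t+Q^2)\,\mathcal D\Big[\frac{tC_2}{t+Q^2}\Big](t). \tag{18}
$$

We show next that $\bar C_2$ is not a free constant.

## IV. Dispersion relations for the generalized polarizabilities and the invariant amplitudes

### A. The six generalized polarizabilities

The eight decreasing amplitudes in Eq. (12) obey the unsubtracted DRs of Ref. [5],

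$$
F_i^{NB}(\nu,t)=\frac2\pi\int_{\nu_{thr}}^\infty d\nu'\,\frac{\nu'\,{\rm Im}_sF_i(\nu',t)}{\nu'^2-\nu^2},\qquad i\ne1,5,7,11, \tag{19}
$$

where $\nu_{thr}$ corresponds to $s=s_0$. They give $\bar F_2$, $\bar F_{12}$ and $Z\equiv2\bar F_6+\bar F_9-\bar F_{12}$.

Setting $a=0$ in Eqs. (7)–(10), with $\tau=Q^2/4M^2$, we find

$$
\begin{aligned}
\bar C_1&=\bar F_1,\qquad \bar C_2=\bar F_5-2M\tau\bar F_{12},\\
\bar C_3&=\bar F_5+\bar F_7+4\bar F_{11}+4M\bar F_{12},\\
\bar C_4&=-\bar F_7-4\bar F_{11}-2M(2\bar F_6+\bar F_9)-2M(1+\tau)\bar F_{12}.
\end{aligned} \tag{20}
$$

These four values are linearly related through $Z$. Together with Eq. (17), this fixes all of them:

$$
\bar C_k=\mathcal D[C_k](-Q^2)\quad(k=1,3,4),\qquad \bar C_2=\bar C_3+\bar C_4+2MZ. \tag{21}
$$

With $N_Q=[(1+\tau)/(1+2\tau)]^{1/2}$, the known expressions of the GPs in terms of the $\bar F_i$ [2,5,6] become

$$
\begin{aligned}
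\beta&=\frac{e^2}{4\pi}N_Q\,\bar C_1,\\
\alpha+\beta&=-\frac{e^2}{\pi}N_QM^2\big[(1+\tau)\bar F_2+\tau Z\big],\\
P^{(01,01)1}&=-\tfrac23N_QM\tau\,\bar C_3,\\
P^{(11,11)1}&=-\tfrac23N_Q\frac{M\tau}{1+\tau}\,\bar C_2,\\
P^{(11,02)1}&=\frac{\sqrt2}{3\sqrt3}N_Q\Big[\bar C_3-4M\bar F_{12}-\frac{\bar C_2}{1+\tau}\Big],\\
P^{(01,12)1}&=-\frac{\sqrt2}{6}\frac{N_Q}{1+\tau}\big[\bar C_3-\bar C_2+4MZ\big].
\end{aligned} \tag{22}
$$

Equations (19), (21) and (22) are convergent sum rules for all six GPs.

### B. The twelve amplitudes

All four functions $C_k^{NB}(t)$ are now known. Equation (7) gives $F_1^{NB}$ on the curve. Up to terms fixed by Eq. (19), Eqs. (8)–(10) give

$$
F_5=C_3+C_4,\qquad F_{11}=\frac{tC_2+Q^2F_5}{8a},\qquad F_7=-C_4-4F_{11}. \tag{23}
$$

The values at $a=0$ follow by continuity.

By Eq. (12), one subtraction suffices for these four amplitudes, and we place it on the curve. For $t<0$ and $i=1,5,7,11$,

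$$
F_i^{NB}(\nu,t)=F_i^{NB}(\nu_c,t)+\frac2\pi(\nu^2-\nu_c^2)\int_{\nu_{thr}}^\infty\frac{d\nu'\,\nu'\,{\rm Im}_sF_i(\nu',t)}{(\nu'^2-\nu^2)(\nu'^2-\nu_c^2)}. \tag{24}
$$

On the cut, $\nu^2$ and $\nu_c^2$ carry $+i0$. Equations (19) and (24) are written for $\nu_{thr}>0$ and extend to other $t$ by analytic continuation.

This establishes our main result. **Under (A), (F) and (B), the elastic form factors and the $s$- and $t$-channel absorptive parts determine all twelve VCS amplitudes and all six GPs at every $Q^2>0$, through Eqs. (17)–(24).**

The $s$-channel input to Eq. (16) always lies at the physical angles $0^\circ$ and $180^\circ$. Because $t_\pm(s)$ are monotonic, the input to Eqs. (19) and (24) is also physical whenever $t_-(s_0)\le t\le t_+(s_0)$. This range contains the GP point and all VCS kinematics below pion threshold.

### C. Optimality of the growth condition

For an arbitrary real function $c(Q^2)$, consider three additions to the amplitude.

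1. $\delta F_1=c$ gives $\delta C_1=c$.
2. $\delta F_5=-4\,\delta F_{11}=c$ gives $\delta C_2=\delta C_4=c$.
3. $\delta F_7=c$ gives $\delta C_3=-\delta C_4=c$.

Each is gauge invariant, crossing symmetric, free of absorptive parts and compatible with (A) and (F). Each grows exactly as $s^{3/2}$ in the backward direction. Together they shift $\beta$, $P^{(11,11)1}$ and $P^{(01,01)1}$ by arbitrary amounts. The main result is therefore false if growth as $s^{3/2}$ is admitted. The same examples show that (A) and (F) alone cannot determine these three GPs.

## V. s-channel dispersion integrals

For $\Lambda=\frac12,\frac32,L$, we split the forward unitarity sum according to the parity of the intermediate state $X$:

$$
\sigma_\Lambda^{\rm yes,\,no}(s,Q^2)=\frac{1}{2(s-M^2)}\,{\rm Re}\!\!\sum_{X\in\,{\rm yes,\,no}}\!\!(2\pi)^4\delta^4(P_X-p-q)\,T^*_{\gamma p\to X}\,T_{\gamma^*p\to X}. \tag{25}
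$$

Both photons move along $+\hat z$, with the spins that define $T_\Lambda$. "Yes" means that the parity of $X$ differs from that of the proton. We put

$$
\sigma_T=\tfrac12(\sigma_{1/2}+\sigma_{3/2}),\qquad \sigma_{TT}=\tfrac12(\sigma_{1/2}-\sigma_{3/2}).
$$

These quantities are interferences of photo- and electroproduction amplitudes. At $Q^2=0$ the transverse ones reduce to photoabsorption cross sections.

Parity maps the state $|\vec q\,',\vec\varepsilon\,',s_z\rangle$ to $-|{-\vec q\,'},\vec\varepsilon\,',s_z\rangle$. Reversing the final momenta therefore multiplies the contribution of a state of parity $\eta$ by $-\eta$. Hence

$$
{\rm Im}_sT_\Lambda(s,t_\pm)=(s-M^2)\,\sigma^\pm_\Lambda,\qquad \sigma_\Lambda^\pm=\sigma_\Lambda^{\rm yes}\pm\sigma_\Lambda^{\rm no}. \tag{26}
$$

### A. The magnetic polarizability

Equations (4) and (5) give $\sqrt{-t_\pm}/a=\mp(Q_+\mp Q_-)/(s-M^2)$. Combining this with Eqs. (6), (11) and (26), we find

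$$
\frac{t_\pm'\,{\rm Im}_sC_1}{t_\pm+Q^2}=\frac{\sigma_T^\pm}{e^2(s-M^2)}\Big(\pm\frac1{Q_-}-\frac1{Q_+}\Big). \tag{27}
$$

The sum of the two branches yields

$$
\boxed{\;\frac{\beta(Q^2)}{N_Q}=\frac1{2\pi^2}\int_{s_0}^\infty\frac{ds}{s-M^2}\left[\frac{\sigma_T^{\rm no}}{Q_-}-\frac{\sigma_T^{\rm yes}}{Q_+}\right]+\frac{e^2}{4\pi^2}\int_{4m_\pi^2}^\infty dt\,\frac{{\rm Im}_tC_1(t)}{t+Q^2}\;} \tag{28}
$$

Assumptions (F) and (B) give $\sigma_T^+=O(s^{1-\epsilon})$ and $\sigma_T^-=O(s^{1/2-\epsilon})$. Their weights in Eq. (27) are $O(s^{-2})$ and $O(s^{-3/2})$, so the $s$-channel integral converges absolutely.

The $\pi N$ contribution is the bilinear form of the standard multipole expansion of the cross section:

$$
\begin{aligned}
\sigma_T^{\rm yes\,(no)}=\frac{2\pi q_\pi}{|\vec q\,'|}\sum_{l\ {\rm even\,(odd)}}\Big\{&(l+1)^2\big[(l+2)\{E_{l+}\}+l\{M_{l+}\}\big]\\
&+l^2\big[(l-1)\{E_{l-}\}+(l+1)\{M_{l-}\}\big]\Big\}.
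\end{aligned} \tag{29}
$$

Here $q_\pi$ is the pion c.m. momentum, and $\{E\}={\rm Re}\,E(Q^2)E^*(0)$, summed over charge channels.

### B. The spin polarizabilities

In Eq. (11), $C_3$ carries the same factor $E_Ba$ as $C_1$. The same steps therefore give the sum rule for $P^{(01,01)1}$:

$$
\bar C_3=\frac{2\sqrt2}{\pi e^2Q}\int_{s_0}^\infty\frac{ds}{s-M^2}\left[\frac{\sigma_L^{\rm no}}{Q_-}-\frac{\sigma_L^{\rm yes}}{Q_+}\right]+\frac1\pi\int_{t>0}dt\,\frac{{\rm Im}_tC_3}{t+Q^2}. \tag{30}
$$

For $P^{(11,11)1}$ the general result is Eq. (21). A more compact form holds if we add the Regge assumption of Ref. [5], that $F_5+4F_{11}$ and $\nu^2F_4$ decrease as a power of $\nu$.

Since $-Q^2F_5+8aF_{11}=tF_5+2a(F_5+4F_{11})$, the function $tC_2$ then vanishes as a power at $t=0$. Equation (16) consequently applies to

$$
C_2-\frac{(1+\kappa)G_M}{M^2a}=C_2^{NB}+\frac{\kappa F_P}{M^2t}.
$$

By Eqs. (6), (11) and (26), the integrand at $t=-Q^2$ is

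$$
\frac{2\sigma_{TT}^\pm}{e^2(s-M^2)Q_+Q_-}\,\frac{1+x_\pm}{\sqrt{x_\pm}\,|1-x_\pm|},\qquad
\frac{1+x_\pm}{|1-x_\pm|}=\frac{Q_+Q_-\pm(s-M^2)}{Q^2}.
$$

Adding the two branches, with $E_0=M+Q^2/2M$, we obtain

$$
\begin{aligned}
Q^2\bar C_2={}&\frac{\kappa F_P}{M^2}+\frac4{\pi e^2}\int_{s_0}^\infty\frac{ds}{s-M^2}\left[\frac{W-E_0}{Q_-}\,\sigma_{TT}^{\rm no}+\frac{W+E_0}{Q_+}\,\sigma_{TT}^{\rm yes}\right]\\
&+\frac{Q^2}\pi\int_{t>0}dt\,\frac{{\rm Im}_tC_2}{t+Q^2}.
\end{aligned} \tag{31}
$$

Agreement between Eqs. (21) and (31) is a test of the added Regge assumption.

## VI. t-channel contributions

The $\pi^0$ pole has $F_5=-4F_{11}$ and appears in no other amplitude [5]. It is therefore absent from $C_1$ and $C_3$, while

$$
C_2^{\pi^0}=C_4^{\pi^0}=\frac{g_{\pi NN}F_{\pi^0\gamma\gamma}(Q^2)}{M(t-m_\pi^2)}. \tag{32}
$$

On the curve, the photon and nucleon axes of $\gamma^*\gamma\to N\bar N$ coincide. The absorptive parts are thus needed only at $\cos\theta_t=\pm1$, and no extrapolation in the angle arises.

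We work out the two-pion contribution to Eq. (28). Let $H^\pi(t,z)$ be the projection $-\frac12g_{\perp\mu\nu}\mathcal M_\pi^{\mu\nu}$ of the pion Compton tensor. Here $g_\perp$ is the metric orthogonal to both photon momenta, and $z$ is the cosine of the pion c.m. angle. The normalization is that of Eq. (1), so that the charged-pion Born term is

$$
H^{\pi^+}_B=\frac{2F_\pi(Q^2)}{t+Q^2}\Big[Q^2+\frac{4m_\pi^2}{1-v^2z^2}\Big],\qquad v=\sqrt{1-4m_\pi^2/t}, \tag{33}
$$

with $F_\pi$ the pion form factor. The same projection of the nucleon tensor is $aC_1\,\bar uu$.

The isospin-even $\pi N$ amplitude is $\bar u(A^++\not{k}B^+)u$, where $k$ is the average pion momentum. Since $H^\pi$ does not depend on the azimuth around the common axis, $k$ may be replaced by $(k\cdot P/P^2)P$. The $\pi N$ amplitude then reduces to $A'\,\bar uu$, with

$$
A'=A^++\frac{M\,k\cdot P}{P^2}B^+=\frac{4\pi}{P^2}\sum_{J\ \rm even}(2J+1)(p_tk_t)^Jf_+^J(t)P_J(z).
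$$

Here $f_+^J$ are the Frazer–Fulco amplitudes [14], $p_t^2=-P^2$ and $k_t=v\sqrt t/2$.

Write $H=2H^{\pi^+}+H^{\pi^0}=\sum_J(2J+1)h_JP_J(z)$. With the phase space $v/8\pi$ and the factor $\frac12$ for identical particles, unitarity gives

$$
a\,{\rm Im}_tC_1=\frac{v}{64\pi}\int_{-1}^1dz\,H^*A', \tag{34}
$$

or equivalently

$$
{\rm Im}_tC_1=-\frac{v}{(4M^2-t)(t+Q^2)}\sum_{J\ \rm even}(2J+1)(p_tk_t)^Jf_+^J(t)\,h_J^*(t,Q^2). \tag{35}
$$

The $J=0$ and $J=2$ waves needed here are among those already used in Ref. [6].

## VII. Results in solvable cases and discussion

### A. Real photons

At $Q^2=0$ we have $1/Q_\mp=(W\pm M)/(2M\omega)$, where $\omega$ is the photon lab energy. The $s$-channel term of Eq. (28) becomes

$$
\frac1{4\pi^2}\int\frac{d\omega}{\omega^2}\Big[(\sigma^{\rm yes}+\sigma^{\rm no})-\sqrt{1+2\omega/M}\,(\sigma^{\rm yes}-\sigma^{\rm no})\Big]. \tag{36}
$$

This is half the difference of the Baldin integral and the $s$-channel BEFT integral, as required by $2\beta=(\alpha+\beta)-(\alpha-\beta)$. In the same limit Eq. (31) becomes the Gerasimov–Drell–Hearn sum rule [15].

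### B. A relativistic resonance

A narrow $\frac12^+$ state of mass $M_R$ with magnetic coupling contributes

$$
T=-c(Q^2)\,\frac{\bar u(p')\not{\varepsilon}'^{*}\not{q}'\,(\not{p}+\not{q}+M_R)\not{\varepsilon}\not{q}\,u(p)}{M_R^2-s}+\text{crossed}.
$$

Expanding to first order in $q'$ on the curve gives

$$
e^2\bar C_1=\frac{2c}{M_R-M},\qquad e^2\bar C_3=-\frac{4c}{M_R^2-M^2}. \tag{37}
$$

On the pole, the vertex $\bar u_R\not{\varepsilon}\not{q}\,u$ equals $-\sqrt2(M_R+M)Q_-$ for the transverse photon and $QQ_-$ for the longitudinal one. Therefore

$$
\sigma_T^{\rm no}=\pi c\,(M_R+M)Q_-\,\delta(s-M_R^2),\qquad \sigma_L^{\rm no}=-\sqrt2\,\pi c\,QQ_-\,\delta(s-M_R^2).
$$

There is no $t$-channel singularity, and Eqs. (28) and (30) return exactly the values (37).

### C. The pion cloud

Leading-order heavy-baryon chiral perturbation theory tests both channels of Eq. (28) together. Let

$$
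r=\frac{Q^2}{m_\pi^2},\qquad \Phi=\frac{\arctan(\sqrt r/2)}{\sqrt r},\qquad b=\frac{e^2g_A^2}{64\pi^2f_\pi^2m_\pi}.
$$

Using only tree amplitudes as input, we find in Appendix C that the two integrals in Eq. (28) are

$$
\beta^s=b\left[\frac{3r^2+2r-24}{4r^2}\,\Phi-\frac{r-6}{2r^2}\right], \tag{38}
$$

$$
\beta^t=b\left[-\frac{r^2-2r-24}{4r^2}\,\Phi+\frac{r-6}{2r^2}-\frac{r+2}{r(r+4)}\right]. \tag{39}
$$

Their sum is

$$
\beta(Q^2)=\frac{e^2g_A^2}{128\pi^2f_\pi^2m_\pi}\,\frac{r+2}{r}\left[\Phi-\frac2{r+4}\right]. \tag{40}
$$

This is the $\mathcal O(p^3)$ loop result of Ref. [16], for every $r$. The agreement involves a substantial cancellation: at $r=0$, $\beta^s=\frac{19}5\beta$ and $\beta^t=-\frac{14}5\beta$.

### D. Application to data

We have not evaluated the sum rules with empirical amplitudes. Their leading inputs are the $\pi N$ multipoles in Eq. (29) and the two-pion waves in Eq. (35). The accuracy will be limited by the $\pi\pi N$ channels and by the $t$-channel integrals at large $t$, since these converge more slowly than subtracted integrals. Missing channels are, however, definite terms of convergent integrals.

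For fits to VCS data, Eq. (17) can also be subtracted at $t=-Q^2$. This gives a scheme like that of Ref. [6], with a left-hand cut fixed by physical-region multipoles. Equation (28) is then an independent check of the fitted $\beta(Q^2)$.

## VIII. Conclusions

At $Q^2>0$, forward and backward VCS lie on one curve, which passes through the point where the GPs are defined. Dispersion relations along this curve fix every subtraction function of the fixed-$t$ formalism. The number of amplitudes determined by form factors and absorptive parts rises from ten to twelve, and the number of GPs with a sum rule from four to six.

The assumptions at fixed $t$ are weaker than in earlier work. The additional assumption is that backward amplitudes grow with a power below $s^{3/2}$, and this exponent cannot be raised. As in other dispersive treatments, the analyticity and growth conditions are assumed and not derived from QCD.

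The sum rule (28) predicts $\beta(Q^2)$ without Compton data. Combined with the fixed-$t$ integral for $\alpha+\beta$, it also predicts $\alpha(Q^2)$. Its numerical evaluation would provide an independent comparison for the measurements of Refs. [3,4].

## Appendix A: Projections of the tensor basis

Let $\Delta=q-q'$ and $K=(q+q')/2$. We write $\gamma^{\mu\nu}=-i\sigma^{\mu\nu}$ and $\gamma^{\mu\nu\alpha}$ for antisymmetrized products, and $\doteq$ for equality between $\bar u(p')$ and $u(p)$. In the conventions of Ref. [5],

$$
E^{\mu\nu}\equiv i\gamma_5\varepsilon^{\mu\nu\alpha\beta}K_\alpha\gamma_\beta=\gamma^{\mu\nu\alpha}K_\alpha,\qquad
\Delta_\alpha\gamma^{\alpha\mu\nu}\doteq-2(P^\mu\gamma^\nu-P^\nu\gamma^\mu). \tag{A1}
$$

The second relation follows from the Dirac equation.

As in Ref. [17], we let the photon momenta define the longitudinal plane. We choose orthonormal vectors $e_1,e_2$ orthogonal to this plane, with $P\cdot e_2=0$. Finally, we write $\mathcal M(e,e')=e_\mu e'_\nu\mathcal M^{\mu\nu}$.

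### 1. Antisymmetric transverse part at any angle

Define

$$
\Gamma=\not{e}_1\not{e}_2,\qquad n=\Delta-\frac ta\,q',\qquad \Pi=\Gamma\not{n},\qquad R=\Gamma\not{q}' .
$$

The longitudinal part of $P$ is $(w/a)n$. The Dirac equation and Eq. (A1) then give

$$
\Gamma\doteq\frac{w}{Ma}\Pi,\qquad
(P\cdot e_1)\not{e}_2\doteq-\frac12\Pi-\frac t{2a}R,\qquad
E(e_1,e_2)=\frac12\Pi-\frac{Q^2}{2a}R. \tag{A2}
$$

No other structures occur in the antisymmetric projections of the $\rho_i$. Hence

$$
\tfrac12[\mathcal M(e_1,e_2)-\mathcal M(e_2,e_1)]\doteq A_\Pi\Pi+A_RR,\qquad A_\Pi=\sum_if_i\Pi_i,\quad A_R=\sum_if_iR_i, \tag{A3}
$$

with the coefficients listed in the table below.

### 2. Symmetric and longitudinal parts on the curve

For $p_\perp=0$ we have $q'=(w/P^2)P+(a/t)\Delta$. For transverse $e$, the Dirac equation gives $\not{e}\not{P}\doteq0$ and $\not{e}\not{\Delta}\doteq-2M\not{e}$. It follows that

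$$
\not{K}\doteq\frac{Mw}{P^2},\qquad
\not{e}\not{q}'\doteq-\frac{2Ma}t\not{e},\qquad
\not{e}\not{K}\doteq\frac{MQ^2}t\not{e},\qquad
E(q',e)\doteq-w\not{e}. \tag{A4}
$$

The symmetric part of $\rho_i(e_j,e_k)$ reduces to $S_i\delta_{jk}$, and $\rho_i(q',e)\doteq L_i\not{e}$. Substituting Eqs. (A2) and (A4) into each tensor gives:

| $i$ | $S_i$ | $\Pi_i$ | $R_i$ | $L_i$ |
|---|---|---|---|---|
| 1 | $a$ | 0 | 0 | 0 |
| 2 | $4w^2$ | 0 | 0 | 0 |
| 3 | $2wQ^2$ | 0 | 0 | 0 |
| 4 | 0 | $2w$ | $-2wQ^2/a$ | $-8w^2$ |
| 5 | 0 | 0 | $-Q^2/2$ | $-wa$ |
| 6 | 0 | $2Ma-4w^2/M$ | $-2MQ^2$ | $-8Mwa^2/t$ |
| 7 | 0 | $a/2$ | $t/2$ | $-wa$ |
| 8 | 0 | $Q^2w/(2M)$ | 0 | $-2Ma^3/t$ |
| 9 | 0 | $Ma$ | $Mt$ | $4Mwa^2/t$ |
| 10 | $-wt/P^2$ | $2w/M$ | 0 | $4Ma^2/t$ |
| 11 | 0 | $2a$ | $-2Q^2$ | $-4wa$ |
| 12 | 0 | $Q^2w^2/(Ma)$ | $-MQ^2$ | $2Mwa(Q^2-t)/t$ |

We insert $f_i=(w/M)F_i$ for $i=3,4,8,10$ and use $w^2=-P^2a^2/t$. Comparison with Eqs. (7)–(10) then gives

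$$
\sum_if_iS_i=aC_1,\quad A_\Pi-\frac atA_R=-\frac a2C_2,\quad \sum_if_iL_i=-waC_3,\quad A_\Pi=-\frac a2C_4. \tag{A5}
$$

### 3. Relation to spin amplitudes

On the curve, Eq. (A2) implies $R\doteq-(a/t)\Pi$. For transverse indices we thus have

$$
\mathcal M^{\mu\nu}\doteq-a\,C_1\,g^{\mu\nu}+\frac{Mwt}{2P^2}\,C_2\,\gamma^{\mu\nu}.
$$

For the polarizations of Sec. II and spinors boosted along $\hat z$,

$$
\bar uu=2E_B,\qquad \varepsilon_\mu\varepsilon'^*_\nu\,\bar u\gamma^{\mu\nu}u=-4E_Bs_z,\qquad \bar u_\downarrow\not{\varepsilon}'^{*}u_\uparrow=-\sqrt{-2t}.
$$

The longitudinal polarization vector equals $(Q/|a|)\,q'$ up to a multiple of $q$, which does not contribute. Using $w\sqrt{-t}=E_B|a|$, we arrive at Eq. (11).

To interpret $C_4$, note that $R\propto\not{q}'\gamma_5$ conserves the light-front helicity defined by $q'$, whereas $\Pi\doteq\pm2iM\gamma_5$. The helicity-flip element of $\gamma_5$ has modulus $\sqrt{-t}\,p_\perp/\sqrt{M^2+p_\perp^2}$. For small $p_\perp$, the flip element of Eq. (A3) therefore has modulus $p_\perp|a|\sqrt{-t}\,|C_4|$, as stated in Sec. II.

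## Appendix B: Born contributions

Let $D=(s-M^2)(u-M^2)=a^2-4w^2$, $X=\kappa F_D+F_P$ and $Y=\kappa F_P$. The Born amplitudes of Ref. [5] are $F_3^B=F_7^B=F_8^B=0$ and

$$
\begin{aligned}
DF_1^B&=-\frac{a(X+Y)+\nu^2Y}{M},& DF_2^B&=-\frac{F_D}M+\frac{aY}{4M^3},\\
DF_4^B&=-\frac Y{2M},& DF_5^B&=\frac{a(X+2Y)+2\nu^2Y}{2M^2},\\
DF_6^B&=\frac{2F_D+X}{4M}+\frac{tY}{16M^3},& DF_9^B&=\frac{2F_P-X}{2M}+\frac{Q^2Y}{8M^3},\\
DF_{10}^B&=F_D+X+Y,& DF_{11}^B&=-\frac{aX+2\nu^2Y}{8M^2},\\
DF_{12}^B&=-\frac{aY}{4M^3}.
\end{aligned} \tag{B1}
$$

At fixed $t$, $F^B_{1,5,11}$ are bounded and the others are $O(\nu^{-2})$, so (F) holds.

Inserting Eq. (B1) into Eqs. (7)–(10), with $\nu^2=\nu_c^2$, gives

$$
\begin{aligned}
DC_1^B&=\frac{4MaF_D}t,& D\,tC_2^B&=4a(F_D+X+Y)+\frac{4a^2Y}t,\\
DC_3^B&=-\frac{4aF_P}t,& DC_4^B&=-2G_M+\frac{2a(X+Y)}t .
\end{aligned}
$$

On the curve $D=4M^2a^2/t$, and Eq. (13) follows.

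## Appendix C: Dispersion integrals in the heavy-baryon limit

We write $m=m_\pi$ and let $M\to\infty$. Then $N_Q\to1$, $ds/(s-M^2)\to d\omega/\omega$, $1/Q_+\to0$, and $Q_-\to{\rm q}=\sqrt{\omega^2+Q^2}$.

### 1. The s channel

Up to a phase, the transverse amplitude for $\gamma^*p\to\pi^+n$ in nonrelativistic normalization is

$$
\frac{eg_A}{\sqrt2f_\pi}\,\vec\sigma\cdot\Big[\vec\varepsilon-\frac{2(\vec k\cdot\vec\varepsilon)(\vec k-\vec q\,)}{d}\Big],\qquad d=(\vec k-\vec q\,)^2+m^2,\quad k^2=\omega^2-m^2 .
$$

Let $d_\pm$ be the same denominator for a real photon of momentum $\pm\omega\hat z$, so that $t_\pm=-({\rm q}\mp\omega)^2$. Averaging over spins and over pion directions, the latter denoted by $\langle\ \rangle$, gives

$$
\sigma_T^\pm=\frac{e^2g_A^2}{8\pi f_\pi^2}\,\frac k\omega\Big[1-(2m^2-t_\pm)\Big\langle\frac{k_\perp^2}{d\,d_\pm}\Big\rangle\Big].
$$

The identity $-t_\pm=d\mp({\rm q}/\omega)\,d_\pm$ separates the two denominators. The remaining average is

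$$
I(Q)\equiv k\Big\langle\frac{k_\perp^2}d\Big\rangle=\int_0^1dy\,{\rm Re}\sqrt{y^2\omega^2-\mu^2},\qquad \mu^2=m^2+y(1-y)Q^2 .
$$

This equality follows by evaluating the imaginary part of

$$
\int d^3l\;\frac{l_\perp^2}{(l^2-k^2-i0)\,[(\vec l-\vec q\,)^2+m^2]}
$$

once directly and once with a Feynman parameter.

Using $({\rm q}-\omega)({\rm q}+\omega)=Q^2$, we obtain

$$
\sigma_T^{\rm no}=\frac{\sigma_T^+-\sigma_T^-}2=\frac{e^2g_A^2\,{\rm q}}{8\pi f_\pi^2}\left[\Big(1+\frac{2m^2}{Q^2}\Big)\frac{I(Q)}{\omega^2}+\frac{4m^2}{Q^4}\big(I(Q)-I(0)\big)\right].
$$

The energy integrals are

$$
\int\frac{d\omega}{\omega^3}\,I(Q)=\frac\pi4\int_0^1dy\,\frac{y^2}\mu,\qquad
\int\frac{d\omega}\omega\,[I(Q)-I(0)]=-\frac\pi2\int_0^1dy\,(\mu-m).
$$

In units $m=1$,

$$
\int_0^1dy\,\frac{y^2}\mu=\frac34\Phi+\frac{\Phi-\frac12}r,\qquad
\int_0^1dy\,(\mu-1)=\Big(1+\frac r4\Big)\Phi-\frac12 .
$$

Inserting these into $\beta^s=(2\pi^2)^{-1}\int d\omega\,\sigma_T^{\rm no}/(\omega\,{\rm q})$ gives Eq. (38).

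### 2. The t channel

With $\nu_B=(t-2m^2)/4M$, the pseudovector nucleon-pole term becomes

$$
A'=\frac{g_A^2M}{f_\pi^2}\,\frac{\nu_B^2}{\nu_B^2+k_t^2z^2}\;\longrightarrow\;\frac{\pi g_A^2(t-2m^2)}{4f_\pi^2k_t}\,\delta(z).
$$

Equations (33) and (34), with $F_\pi=1$ and $H^{\pi^0}=0$, then sum all partial waves:

$$
{\rm Im}_tC_1=-\frac{g_A^2\,(t-2m^2)(Q^2+4m^2)}{16f_\pi^2\sqrt t\,(t+Q^2)^2}.
$$

Hence

$$
\beta^t=-2b\,(r+4)\big[J_2-(r+2)J_3\big],\qquad J_n=\int_2^\infty\frac{d\xi}{(\xi^2+r)^n}.
$$

Here $J_1=\Phi$, and integration by parts gives $2nr\,J_{n+1}=(2n-1)J_n-2/(r+4)^n$. This yields Eq. (39).
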